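# Irregular mixed Hodge modules via Levi's extension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the two main theorems of Sabbah's *Irregular Hodge theory*, on the category of irregular mixed Hodge modules and on the strictness of the irregular Hodge filtration. It includes the fullness of this category, which has so far rested on Mochizuki's Malgrange extension. A rank count shows that a rescaled twistor module has regular singularities generically along the divisor $\tau=0$. Levi's theorem then extends every morphism across this divisor, and the theorems reduce to graded algebra.

## Introduction

Let $X$ be a complex manifold. Between the category $\mathrm{MHM}(X)$ of complex mixed Hodge modules and the category $\mathrm{MTM}^{\rm int}(X)$ of integrable mixed twistor $\mathcal D$-modules [Moc15], Sabbah [Sab18] inserted a category $\mathrm{IrrMHM}(X)$. The $\mathcal D$-modules underlying its objects may be irregular, yet they carry a canonical good filtration. Earlier cases of this filtration appear in [Del07, Sab10, ESY17, SY15].

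The construction uses the rescaling $z\mapsto z/\tau$ of the twistor variable [HS07]. This requires pairings defined for all $z\ne0$, whence a variant $\iota\mathrm{MTM}^{\rm int}(X)$ of the twistor category (§1.a). An object $\mathcal T$ of this variant rescales to a triple $\mu^*\mathcal T$ on $X\times\mathbb C^*_\tau$ (§2.a). In [Sab18] three conditions are imposed along $\tau=0$: the rescaled object should be a twistor module, regular, and graded.

Mochizuki observed that these conditions presuppose a meromorphic structure along $\tau=0$. The corrected definition [Sab24, §2.3] therefore asks for a model of $\mathcal T$ which is algebraic in $z$. Fullness of $\mathrm{IrrMHM}(X)$ is then no longer formal. It is recovered in [Sab24] from the Malgrange extension constructed in [Moc21].

We start from the weaker condition of [Moc21], imposed on triples.

**Definition 0.1.** A *prolongation* of $\mathcal T\in\iota\mathrm{MTM}^{\rm int}(X)$ is an object $\widetilde{\mathcal T}$ of $\mathrm{MTM}^{\rm int}(X\times\mathbb C_\tau)$ with an isomorphism of $W$-filtered integrable triples $\widetilde{\mathcal T}|_{\tau\neq0}\simeq\mu^*\mathcal T$. The objects admitting a prolongation form the full subcategory $\mathrm{IrrMHM}(X)$.

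Proposition 3.5 shows that this is the category of the corrected definition, with the same filtration.

### The main theorems

We prove Theorems 0.2 and 0.3 of [Sab18].

**Theorem 0.2.**

1. *The full subcategory $\mathrm{IrrMHM}(X)$ of $\iota\mathrm{MTM}^{\rm int}(X)$ is abelian and closed under direct summands. The category $\mathrm{MHM}(X)$ embeds in it fully faithfully. The functors $f^k_\dagger$, for $f$ projective, and $g^+$, for $g$ smooth, preserve $\mathrm{IrrMHM}$.*
2. *If $\varphi$ is a meromorphic function on $X$ and $\mathcal T\in\mathrm{MHM}(X)$, then $\mathcal T^{\varphi/z}\otimes\mathcal T\in\mathrm{IrrMHM}(X)$.*

**Theorem 0.3.** *Let $\mathcal T=(\mathcal M',\mathcal M'',C)$ be in $\mathrm{IrrMHM}(X)$. The $\mathcal D_X$-module $M=\mathcal M''/(z-1)\mathcal M''$ carries a natural filtration $W_\bullet M$ by submodules and a natural good filtration $F^{\rm irr}_\bullet M$ indexed by $\mathbb R$, with the following properties.*

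1. *If $\mathcal T$ comes from $\mathrm{MHM}(X)$, then $F^{\rm irr}_\bullet M$ is the Hodge filtration.*
2. *Morphisms are bi-strict for $F^{\rm irr}$ and $W$.*
3. *If $g$ is smooth, then $F^{\rm irr}_\bullet g^+M=g^*F^{\rm irr}_\bullet M$.*
4. *If $f$ is projective and $\alpha\in[0,1)$, the complex $f_\dagger R_{F^{\rm irr}_{\alpha+\bullet}}M$ is strict, and its $k$-th cohomology is $R_{F^{\rm irr}_{\alpha+\bullet}}f^k_\dagger M$.*

### Relation to earlier proofs

The central step is Theorem 2.5: morphisms between rescaled modules extend across $\tau=0$. Applied to morphisms of twistor modules, it gives abelianity of the full subcategory. Applied to the action of $\mathbb C^*$, it gives gradedness, and regularity follows by Nakayama's lemma. Neither property has to be checked on examples or followed through functors. This removes three ingredients of the existing proof:

- the equivalence $\iota\mathrm{MTM}^{\rm int}\simeq\mathrm{MTM}^{\rm int}$ of [Sab18, Chap. 1], obtained through Stokes filtrations and Beilinson's gluing;
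- the explicit computations of $V$-filtrations of exponential twists [Sab10, SY15];
- the Malgrange extension and its compatibility with functors [Moc21].

We use no statement proved in [Sab18] or [Sab24], and no result on rescaling. We do use the general theory of mixed twistor $\mathcal D$-modules, in which the theorems are formulated. Section 1 lists what is needed.

Several ideas are borrowed. Mochizuki [Moc21] proved that extendability implies regularity and gradedness. He also deduced the invariance of the $V$-filtration from its uniqueness, and his "strong regularity" plays the role of our generic regularity. Reading the filtration on $\tau=z$, and deriving degeneration from the injectivity of $\tau-z$, come from [ESY17, SY15, Sab18]. Tameness of rescaled objects over a point is [HS07, Lem. 4.6]. Our contribution is the direct argument of Section 2 and the shorter route it allows.

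**Notation.** We write $\eth=z\partial$, $\mathcal R=\mathcal O_{X\times\mathbb C_z}\langle\eth_{x_i}\rangle$ and $\mathcal R^{\rm int}=\mathcal R\langle z^2\partial_z\rangle$, and similarly on $X\times\mathbb C_\tau$. On $z\ne0$, the ring $\mathcal R^{\rm int}$ is the ring $\mathcal D$ of all differential operators on the total space. *Strict* means without $\mathcal O_{\mathbb C_z}$-torsion, and $R_F$ denotes the Rees construction. We set $\mathbb C^2=\mathbb C_\tau\times\mathbb C_z$, and $j$ is the inclusion of $\{\tau\ne0\}$ in $X\times\mathbb C^2$.

An $\mathcal O$-module is *ind-coherent* if it is locally an increasing union of coherent submodules. Coherent $\mathcal R$-modules and their localizations have this property, which passes to kernels and cokernels. The Nullstellensatz gives:

$(*)$ *If a function $h$ acts injectively on an ind-coherent module, a section vanishing on $h\neq0$ is zero.*

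## 1. A review of integrable mixed twistor $\mathcal D$-modules

### 1.a. Triples

An integrable triple consists of two $\mathcal R^{\rm int}$-modules $\mathcal M',\mathcal M''$, its *components*, and a compatible sesquilinear pairing $C$ defined for $|z|=1$. It pairs sections of $\mathcal M'$ near $z$ with sections of $\mathcal M''$ near $\iota(z)=-z$. Its values are distributions on $X$ depending on $z$.

In a *$\iota$-triple*, the pairing is defined for all $z\neq0$, is $C^\infty$ in $z$, and is $\mathcal D\otimes\iota^*\overline{\mathcal D}$-linear. By definition, $\iota\mathrm{MTM}^{\rm int}(X)$ consists of the $W$-filtered $\iota$-triples which belong to $\mathrm{MTM}^{\rm int}(X)$ once the pairing is restricted to $|z|=1$. This restriction is understood in Definition 0.1. Kernels, cokernels, $f^k_\dagger$ and $g^+$ are given by the same formulas for both kinds of triples. By (A) and (D) below, $\iota\mathrm{MTM}^{\rm int}$ is thus abelian and stable under these functors.

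A complex mixed Hodge module is a $W$-filtered triple $(R_FM',R_FM'',C)$, where $C$ is the linear extension of a sesquilinear pairing of $\mathcal D_X$-modules. Morphisms are given by filtered morphisms compatible with the pairings. Analytification in $z$ sends $\mathrm{MHM}(X)$ to $\iota\mathrm{MTM}^{\rm int}(X)$ [Moc15, §13.5].

### 1.b. Results used

**(A) Structure** ([Sab05, §§3.5, 4.1], [Moc11, §17.1], [Moc15, Chap. 7]). The category $\mathrm{MTM}^{\rm int}(X)$ is abelian. Kernels and cokernels are computed on components, and morphisms are strict for $W$. Components are strict, good, coherent $\mathcal R$-modules.

Each $\mathrm{gr}^W_k$ is a locally finite direct sum of pure objects with irreducible strict supports. There is no nonzero morphism between components with distinct strict supports. Kashiwara's equivalence holds for pure objects.

Let $\mathcal M$ be a component of a pure object with strict support $Z$. Over a dense smooth Zariski open set $Z^\circ\subset Z$, it is the pushforward of a vector bundle on $Z^\circ\times\mathbb C_z$. If a function germ $h$ on $X$ vanishes on no branch of $Z$, then $\mathcal M$ has no nonzero section supported in $h=0$. On $z\neq0$, it also has no nonzero coherent $\mathcal D$-module quotient supported there.

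**(B) Localization** ([Moc15, Chaps. 3, 4, §§7.1, 11.2]). For a hypersurface $H$, an object $\mathcal T$ gives an object $\mathcal T[*H]$ with components $\mathcal M'[!H]$ and $\mathcal M''[*H]$. It is determined by the naive localization $\mathcal T(*H)$ as follows. Work locally and assume, after a graph embedding, that $H=\{t=0\}$.

- The module $\mathcal M[*t]$, resp. $\mathcal M[!t]$, is the unique strictly specializable module with localization $\mathcal M(*t)$ for which $\mathrm{var}$, resp. $\mathrm{can}$, is bijective.
- Its weight filtration is determined by that of $\mathcal M(*t)$ and, on vanishing cycles, by Kashiwara's filtration $\mathrm N_*W$, resp. $\mathrm N_!W$.
- The pairing is the only one between these modules that agrees with $C$ outside $H$ [Moc15, Prop. 3.2.1].

Every morphism of $W$-filtered integrable triples $\mathcal T_1(*H)\to\mathcal T_2(*H)$ comes from a morphism $\mathcal T_1[*H]\to\mathcal T_2[*H]$. The pairing of $\mathcal T(*H)$ takes values in moderate distributions, which are determined by their restriction outside $H$.

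**(C) Specialization** ([Sab05, §§3.3, 3.7, 7.3], [Moc15, Chap. 7]). Nearby cycles preserve $\mathrm{MTM}^{\rm int}$. Along a strictly non-characteristic smooth hypersurface they are given by restriction.

Let $\widetilde{\mathcal M}$ be a component of $\widetilde{\mathcal T}\in\mathrm{MTM}^{\rm int}(X\times\mathbb C_\tau)$. Then $\mathcal N=\widetilde{\mathcal M}(*\tau)$ has a unique exhaustive filtration $V_\beta\mathcal N$, discretely indexed by $\mathbb R$ locally on $X$, such that:

- $V_\beta\mathcal N$ is coherent over $V_0\mathcal R=\mathcal O\langle\eth_{x_i},\tau\eth_\tau\rangle$, and $\tau V_\beta\mathcal N=V_{\beta-1}\mathcal N$;
- $\mathrm{gr}^V_\beta\mathcal N$ is strict, and $\tau\eth_\tau+\beta z$ is locally nilpotent on it.

Each $\mathrm{gr}^V_\beta\mathcal N$ underlies a mixed twistor module on $X$. Each $V_\beta\mathcal N$ is stable under $z^2\partial_z$ and is an exact functor of $\widetilde{\mathcal T}$. On $z\ne0$, this is the Kashiwara–Malgrange filtration of the $\mathcal D$-module $\mathcal N$.

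**(D) Pushforward and pullback** ([Moc15, §7.2, Prop. 11.4.6], [Sab05, Th. 3.1.8, 3.3.15]). The functors $f^k_\dagger$ ($f$ projective) and $g^+$ ($g$ smooth, hence locally a projection) preserve $\mathrm{MTM}^{\rm int}$. For $\mathcal N$ as in (C), the natural map identifies $f^k_\dagger V_\beta\mathcal N$ with $V_\beta f^k_\dagger\mathcal N$. Here and below we write $f,g$ for their products with an identity map.

**(E) Exponential twist** ([Moc15, Prop. 11.3.3]). Let $\varphi$ be meromorphic with pole divisor $P$. In $\mathcal T(*P)$, conjugate the operators by $e^{\varphi/z}$ and multiply the pairing by $\exp(\varphi/z-\overline{\varphi/z})$. The result is the naive localization of an object of $\mathrm{MTM}^{\rm int}(X)$. Applying $[*P]$ to that object gives $\mathcal T^{\varphi/z}\otimes\mathcal T$.

We also use three classical results of complex analysis.

- *Levi's theorem* [Siu74, Chap. 1]. A meromorphic function on the complement of a coordinate hyperplane in a polydisc, which extends meromorphically near one point of the hyperplane, extends meromorphically to the polydisc.
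- *Closedness of submodules* [GR84]. A submodule of a stalk $\mathcal O_o^r$ is closed under uniform convergence near $o$.
- *Base change* [BS76, Chap. III]. Proper higher direct images of coherent sheaves commute with pullback by a projection $Y\times S\to Y$. By the usual spectral sequences, the same holds for $f^k_\dagger$ on good modules. By the Koszul resolution in $\tau,z$, it follows that $f^k_\dagger$ commutes with the analytification of coherent graded $R_F\mathcal D_X[\tau]$-modules.

## 2. Rescaling and extension across $\tau=0$

### 2.a. The rescaling functor

On $\tau\ne0$, set $\zeta=z/\tau$ and $\mu(x,\tau,z)=(x,\zeta)$. For an $\mathcal R^{\rm int}$-module $\mathcal M$, the chain rule makes $\mu^*\mathcal M$ an $\mathcal R^{\rm int}$-module over $X\times\mathbb C^*_\tau$:
$$
\begin{aligned}
z(1\otimes m)&=\tau\otimes zm,& \eth_{x_i}(1\otimes m)&=\tau\otimes\eth_{x_i}m,\\
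z^2\partial_z(1\otimes m)&=\tau\otimes z^2\partial_zm,\qquad& \tau\eth_\tau(1\otimes m)&=-\tau\otimes z^2\partial_zm.
\end{aligned}\tag{2.1}
$$
Substituting $z/\tau$ for $z$ in the pairing defines $\mu^*\mathcal T$ for a $W$-filtered $\iota$-triple $\mathcal T$.

**Lemma 2.1.** *On $\iota\mathrm{MTM}^{\rm int}$, the functor $\mu^*$ is exact and commutes with $f^k_\dagger$ and $g^+$. If $\widetilde{\mathcal T}$ is a prolongation of $\mathcal T$, then $f^k_\dagger\widetilde{\mathcal T}$ and $g^+\widetilde{\mathcal T}$ are prolongations of $f^k_\dagger\mathcal T$ and $g^+\mathcal T$.*

*Proof.* In the coordinates $(x,\tau,\zeta)$, the map $\mu$ is a projection. This gives exactness and the case of $g^+$. Since $z$ and $\zeta$ differ by a unit, the complexes computing $f_\dagger$ correspond under $\mu^*$, and base change applies. Pairings are pushed forward by integration with $z$ as a parameter, which commutes with the substitution. The last assertion follows from (D). ∎

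If $\widetilde{\mathcal M}$ is a component of a prolongation, corresponding to the component $\mathcal M$ of $\mathcal T$, we call $\mathcal N=\widetilde{\mathcal M}(*\tau)$ a *rescaled module*. Thus $j^{-1}\mathcal N=\mu^*\mathcal M$.

### 2.b. Generically regular modules

In the rest of this section we consider ind-coherent $\mathcal O(*\tau)$-modules on $X\times\mathbb C^2$ which are coherent $\mathcal D(*\tau)$-modules on $z\neq0$. Morphisms are $\mathcal O$-linear, and $\mathcal D$-linear on $z\ne0$. For an irreducible closed analytic set $Z\subset X$, put $\mathcal Z=Z\times\mathbb C^2$ and $\mathcal Z_0=\mathcal Z\cap\{\tau=0\}$.

**Definition 2.2.** A module $\mathcal G$ supported in $\mathcal Z$ is *elementary with support $Z$* if the following hold.

- (a) No nonzero local section has support nowhere dense in $\mathcal Z$.
- (b) If a germ $h$ on $X$ vanishes on no branch of $Z$, then locally on $z\neq0$ no nonzero coherent $\mathcal D(*\tau)$-quotient of $\mathcal G$ is supported in $h=0$.
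- (c) Near each point of a dense open subset of $\mathcal Z_0\cap\{z\ne0\}$, the set $\mathcal Z$ is smooth, and $\mathcal G$ is the pushforward of a meromorphic flat bundle on $\mathcal Z$ with a regular singularity along $\tau=0$.

A module is *generically regular* if it has a finite filtration whose graded pieces are locally finite direct sums of elementary modules.

**Proposition 2.3.** *Every rescaled module $\mathcal N$ is generically regular.*

*Proof.* Passing to $\mathrm{gr}^W$, we may assume $\mathcal T$ and $\widetilde{\mathcal T}$ pure. Decompose $\mathcal M=\bigoplus\mathcal M_Z$ by strict supports. By (A), nonzero local sections of $\mathcal M_Z$ have support of full dimension in $Z\times\mathbb C_z$. Since $\mu$ is a projection, those of $\mu^*\mathcal M_Z$ have support of full dimension in $\mathcal Z$. Being a direct summand of $j^{-1}\widetilde{\mathcal M}$, the module $\mu^*\mathcal M_Z$ is therefore its summand with strict support $Z\times\mathbb C^*$.

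Summands supported in $\tau=0$ do not contribute to $\mathcal N$. We may thus assume that $\mathcal T$ and $\widetilde{\mathcal T}$ have strict supports $Z$ and $Z\times\mathbb C_\tau$. Then (a) and (b) follow from (A).

To prove (c), we work locally on a dense open subset of $Z$. By Kashiwara's equivalence we may assume that $X=Z$ and that $\mathcal M$ is a vector bundle, of rank $r$. Put $\mathcal V=V_0\mathcal N$. By (C) and (A), we may also assume that $\mathcal V/\tau\mathcal V$ is a vector bundle on $X\times\mathbb C_z$.

We claim that this bundle has rank $r$, and we compute its rank at $z=0$. If $\tau v=zw$ in $\mathcal V$, strictness of $\mathcal V/\tau\mathcal V$ gives $w=\tau w'$, hence $v=zw'$. So $\tau$ is injective on $\mathcal V/z\mathcal V$. On this quotient, $\eth_{x_i}$ and $\tau\eth_\tau$ act as commuting $\mathcal O$-linear endomorphisms. By (2.1), each of them is, on $\tau\neq0$, the product of $\tau$ with an endomorphism of the bundle $\mathcal M/z\mathcal M$ on $X$. By the Cayley–Hamilton theorem and $(*)$, each satisfies a monic equation over $\mathcal O_X[\tau]$. Hence $\mathcal V/z\mathcal V$ is $\mathcal O$-coherent on $X\times\mathbb C_\tau$. It has generic rank $r$ and no $\tau$-torsion, so $\mathcal V/(z,\tau)\mathcal V$ has generic rank $r$. This proves the claim.

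Lift a local basis of $\mathcal V/\tau\mathcal V$ to germs $e_1,\dots,e_r$ of $\mathcal V$. They are linearly independent over $\mathcal O$, since the coefficients of a relation would be divisible by every power of $\tau$. As $\mathcal N$ has generic rank $r$, any germ $v$ of $\mathcal V$ satisfies a relation $hv=\sum h_ie_i$ with $h\ne0$. If $\tau$ divides $h$, it divides all the $h_i$. We may therefore assume that $\tau$ does not divide $h$.

Apply this to finitely many $V_0\mathcal R$-generators of $\mathcal V$, and to the germs $\eth_{x_k}e_i$ and $\tau\eth_\tau e_i$. We find that $\mathcal V=\bigoplus\mathcal Oe_i$ outside the zero set of a function not divisible by $\tau$. There, for $z\ne0$, the module $\mathcal V$ is a logarithmic lattice of $\mathcal N$. This proves (c). ∎

### 2.c. Extension of morphisms

By $(*)$, each of our modules $\mathcal G$ embeds in $j_*j^{-1}\mathcal G$. Put
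$$Q(\mathcal G)=j_*j^{-1}\mathcal G/\mathcal G.$$
The snake lemma shows that $Q$ is left exact.

**Lemma 2.4.** *Let $\mathcal G$ be elementary with support $Z$. A local section of $Q(\mathcal G)$ vanishing on a dense open subset of $\mathcal Z_0$ is zero.*

*Proof.* Near $y\in\mathcal Z_0$, represent it by a section $s$ of $\mathcal G$ on $\tau\ne0$. Choose a local projection of $X$ onto a polydisc of dimension $\dim Z$ which is finite on $Z$, and push $\mathcal G$ forward as an $\mathcal O$-module. We are now on a polydisc $\Omega$ with $\tau$ among the coordinates. The module $\mathcal G$ is an increasing union of coherent submodules, and it is torsion free by (a). By hypothesis, near some point $y'$ of $\{\tau=0\}$, the section $s$ extends to a section of one of these submodules, say $\mathcal F$.

The quotient of $\mathcal G/\mathcal F$ by its torsion satisfies the identity theorem, and $\Omega\cap\{\tau\neq0\}$ is connected. So $s$ is a meromorphic section of $\mathcal F$ on all of this set. Choose global sections of $\mathcal F$ forming a basis at a generic point. The coordinates of $s$ in this basis are meromorphic on $\tau\ne0$ and near $y'$. By Levi's theorem they are meromorphic on $\Omega$.

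Near $y$ we thus have $hs=l$, with $h\ne0$ holomorphic and $l$ a section of $\mathcal F$. The class of $l$ in $\mathcal G/h\mathcal G$ vanishes on $\tau\neq0$, and $\tau$ is bijective on this module. By $(*)$, we have $l=hs'$ with $s'$ in $\mathcal G$. Since $\mathcal G$ is torsion free, $s'$ extends $s$. ∎

**Theorem 2.5.** *If $\mathcal N_1,\mathcal N_2$ are generically regular, every morphism $j^{-1}\mathcal N_1\to j^{-1}\mathcal N_2$ extends uniquely to a morphism $\mathcal N_1\to\mathcal N_2$.*

*Proof.* Uniqueness follows from $(*)$. The obstruction to existence is the induced morphism $\mathcal N_1\to Q(\mathcal N_2)$. By left exactness of $Q$ and $\mathrm{Hom}$, it suffices to show that every morphism $u:\mathcal G_1\to Q(\mathcal G_2)$ is zero when $\mathcal G_1,\mathcal G_2$ are elementary. Let $Z_1,Z_2$ be their supports.

By Lemma 2.4, we need only show that $u_y=0$ for $y$ in a dense open subset of $(\mathcal Z_2)_0$. Take $y$ as in (c), and let $x'$ be coordinates normal to $Z_2$. Near $y$ we have $\mathcal G_2=\mathcal E_2[\partial_{x'}]$, with $\mathcal E_2$ a regular meromorphic flat bundle. By analytic continuation, a section of $\mathcal G_2$ on a connected open subset of $\mathcal Z_2$ has bounded degree in $\partial_{x'}$. Hence $Q(\mathcal G_2)=Q(\mathcal E_2)[\partial_{x'}]$. There are three cases.

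If $Z_2\not\subset Z_1$, take $y$ outside $\mathcal Z_1$. Then $\mathcal G_{1,y}=0$.

If $Z_2\subsetneq Z_1$, choose a germ $h$ vanishing on $Z_2$ and on no branch of $Z_1$. Let $m_i$ be local generators of $\mathcal G_1$. For large $k$, the map $u$ kills all the $h^km_i$. It thus factors through $\mathcal G_1/\sum\mathcal D(*\tau)h^km_i$, which is zero by (b).

If $Z_1=Z_2$, we may also assume that $\mathcal G_1=\mathcal E_1[\partial_{x'}]$ near $y$. Then $u$ is determined by its restriction $\mathcal E_1\to Q(\mathcal E_2)$ to the sections killed by $x'$. This restriction is a horizontal section of $Q(\mathcal E_1^\vee\otimes\mathcal E_2)$. The regular bundle $\mathcal E_1^\vee\otimes\mathcal E_2$ has a local basis in which $\nabla=d+B\,d\tau/\tau$, with $B$ constant [Del70]. So $u$ is represented by a Laurent series $w=\sum w_k\tau^k$ such that $\tau\partial_\tau w+Bw$ is meromorphic. For $k\ll0$ we get $(k+B)w_k=0$, hence $w_k=0$. Thus $w$ is meromorphic and $u_y=0$. ∎

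**Corollary 2.6.** *The rescaled modules of $\mathcal T\in\mathrm{IrrMHM}(X)$ do not depend on the prolongation. For every morphism $\lambda:\mathcal T_1\to\mathcal T_2$ in $\mathrm{IrrMHM}(X)$, the morphism $\mu^*\lambda$ extends to a morphism $\widetilde{\mathcal T}_1[*\tau]\to\widetilde{\mathcal T}_2[*\tau]$.*

*Proof.* Proposition 2.3 and Theorem 2.5 extend the components of $\mu^*\lambda$ to the rescaled modules. Compatibility with $\mathcal R^{\rm int}$, with $W$ and with the moderate pairings can be tested on $\tau\neq0$. Now apply (B). The first assertion is the case $\lambda=\mathrm{id}$. ∎

## 3. The irregular Hodge filtration

Let $\mathcal M$ be either component of $\mathcal T\in\mathrm{IrrMHM}(X)$, let $\mathcal N$ be its rescaled module, and put $M=\mathcal M/(z-1)\mathcal M$.

### 3.a. The action of $\mathbb C^*$

Let $\rho,q:\mathbb C^*_a\times X\times\mathbb C^2\to X\times\mathbb C^2$ be the action $\rho(a,x,\tau,z)=(x,a\tau,az)$ and the projection. Since $\mu\rho=\mu q$, we have $\rho^*\mathcal N=q^*\mathcal N$ on $\tau\ne0$.

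**Lemma 3.1.** *This identification extends to an isomorphism $\rho^*\mathcal N\simeq q^*\mathcal N$, which sends $\rho^*V_\beta\mathcal N$ onto $q^*V_\beta\mathcal N$.*

*Proof.* By Lemma 2.1, $q^*\mathcal N$ is a rescaled module over the manifold $\mathbb C^*\times X$, so it is generically regular. The automorphism $(a,x,\tau,z)\mapsto(a,x,a\tau,az)$ preserves the conditions of Definition 2.2, and pulls $q^*\mathcal N$ back to $\rho^*\mathcal N$. Theorem 2.5 therefore extends the identification and its inverse.

On $z\ne0$, both filtrations are the Kashiwara–Malgrange filtration along $\tau=0$. They agree everywhere by $(*)$, because $\mathcal N/V_\beta\mathcal N$ has no $z$-torsion. ∎

### 3.b. Homogeneous sections

Put $\Theta=z^2\partial_z+\tau\eth_\tau$. A section $v$ of $\mathcal N$ is *homogeneous of degree $p\in\mathbb Z$* if $\Theta v=pzv$. In the coordinates $(x,\tau,\zeta)$, the operator $\Theta$ acts as $z\tau\partial_\tau$. The condition thus means that $v=\tau^p\otimes m$ locally on $\tau\ne0$. Define sheaves on $X$ by
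$$
\begin{aligned}
G_\beta(U)&=\{m\in\mathcal M(U\times\mathbb C)\mid 1\otimes m\text{ extends to a section of }V_\beta\mathcal N\text{ on }U\times\mathbb C^2\},\\
L_\alpha&=\bigoplus_{p\in\mathbb Z}\tau^p\otimes G_{\alpha+p}.
\end{aligned}
$$
Then $L_\alpha$ is a graded module over $A=\mathcal O_X[\tau,z]\langle\eth_{x_i},\tau\eth_\tau\rangle$, where $\tau,z,\eth_{x_i},\tau\eth_\tau$ have degree one.

For an $\mathcal O_X[\tau,z]$-module $L$, let $L^{\rm an}$ be its analytification on $X\times\mathbb C^2$. For example, $A^{\rm an}=V_0\mathcal R$. We shall use the following fact:

$(**)$ *Analytification is exact and kills no nonzero graded module.*

Indeed, it is flat, and at $(x,0,0)$ it is faithfully flat over the corresponding localization of $\mathcal O_{X,x}[\tau,z]$. This localization kills no nonzero homogeneous element.

**Proposition 3.2.** *The natural map $L_\alpha^{\rm an}\to V_\alpha\mathcal N$ is an isomorphism, and $L_\alpha$ is coherent over $R_F\mathcal D_X[\tau]$.*

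*Proof.* Write $\mathcal V=V_\alpha\mathcal N$ and $L=L_\alpha$, and fix $o=(x,0,0)$. A homogeneous germ of $\mathcal V_o$ is defined on the product of a neighbourhood $U$ of $x$ with a ball. Outside $\tau=0$, the map $\mu$ sends this product onto $U\times\mathbb C$ with connected fibres. The germ is therefore $\tau^p\otimes m$ with $m\in\mathcal M(U\times\mathbb C)$, and $m\in G_{\alpha+p}(U)$ by Lemma 3.1. So the homogeneous germs of $\mathcal V_o$ are the homogeneous elements of $L_x$.

*Homogeneous components.* Let $v\in\mathcal V_o$. By Lemma 3.1, $\rho^*v$ is a section of $q^*\mathcal V$ near the circle $S=\{|a|=1\}\times\{o\}$. This circle has a basis of Stein neighbourhoods, so $\Gamma(S,q^*\mathcal V)=\mathcal O(S)\otimes_{\mathcal O_o}\mathcal V_o$. Write
$$\rho^*v=\sum_i h_i\otimes w_i,\qquad h_i=\sum_{p\in\mathbb Z}h_{i,p}a^p,\qquad v_p:=\sum_i h_{i,p}w_i.$$
The germ $v_p$ depends only on $v$, because taking a Laurent coefficient is $\mathcal O_o$-linear. It has three properties.

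- It is homogeneous of degree $p$. Indeed, $(za\partial_a-\Theta)\rho^*v=0$ on $\tau\neq0$, hence everywhere, and we compare coefficients.
- The germ $v$ lies in the $\mathcal O_o$-span of the $v_p$. Indeed, $v=\sum_i h_i|_{a=1}\,w_i$. By closedness of submodules, the vector $(h_i|_{a=1})_i$ lies in the span of the vectors $(h_{i,p})_i$.
- If $v$ is homogeneous of degree $d$ and $D\in A^{\rm an}_o$, then directly from the definition
$$(Dv)_p=D_{p-d}\,v,\tag{3.1}$$
where $D_k\in A_x$ is the part of degree $k$ of the Taylor expansion of $D$.

*A graded presentation.* By the first two properties, $\mathcal V_o$ has finitely many homogeneous generators over $A^{\rm an}_o$. By (3.1), the homogeneous parts of a relation between them are relations. By closedness, a relation lies in the span of its homogeneous parts. On a neighbourhood $U$ of $x$ we thus find graded free $A$-modules $K_0,K_1$ of finite rank and a graded complex
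$$K_1\to K_0\to L\to0\tag{3.2}$$
such that $K_1^{\rm an}\to K_0^{\rm an}\to\mathcal V\to0$ is exact at $o$.

By coherence, the latter complex is exact near $o$. It is $\mathbb C^*$-equivariant, so it is exact on $U\times\mathbb C^2$ after shrinking $U$. Taking homogeneous components by (3.1) shows that (3.2) is exact. Hence $L$ is $A$-coherent and $L^{\rm an}=\mathcal V$.

*Relative coherence.* By (C), $L/\tau L$ is locally killed by a product of factors $\tau\eth_\tau+\beta z$, which is monic in $\tau\eth_\tau$. It is therefore locally finitely generated over $R_F\mathcal D_X$. The degrees in $L$ are locally bounded below. By induction on the degree, lifts of homogeneous generators of $L/\tau L$ generate $L$ over $R_F\mathcal D_X[\tau]$. Since the graded pieces of $L$ are $\mathcal O_X$-coherent, $L$ is coherent over this ring. ∎

### 3.c. Definition of the filtration

**Definition 3.3.** For $\beta\in\mathbb R$, let $F^{\rm irr}_\beta M$ be the image of $G_\beta$ under evaluation at $z=1$.

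This filtration is increasing and functorial. Locally on $X$ it has finitely many jumps modulo $\mathbb Z$.

**Proposition 3.4.** *Each filtration $F^{\rm irr}_{\alpha+\bullet}M$ is good, and there is an exact sequence*
$$0\to L_\alpha\xrightarrow{\ \tau-z\ }L_\alpha\to R_{F^{\rm irr}_{\alpha+\bullet}}M\to0.\tag{3.3}$$

*Proof.* We have $(\tau-z)(\tau^p\otimes m)=\tau^{p+1}\otimes(1-z)m$. So $\tau-z$ is injective, by strictness of $\mathcal M$.

Suppose that $\tau v=(\tau-z)w$ in $L_\alpha$. Then $zw\in\tau L_\alpha$. Strictness of $V_\alpha\mathcal N/\tau V_\alpha\mathcal N$ gives $w=\tau w'$ with $w'\in L_\alpha$, whence $v=(\tau-z)w'$. The cokernel of $\tau-z$ is thus a coherent graded $R_F\mathcal D_X$-module without $z$-torsion. It is therefore the Rees module of a good filtration of its fibre at $z=1$.

By Proposition 3.2, this fibre is that of $V_\alpha\mathcal N$ at $\tau=z=1$, namely $M$. The $p$-th step of the filtration is the image of $G_{\alpha+p}$. ∎

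### 3.d. Comparison with Sabbah's definition

The objects of [Sab24, §2.3] are $W$-filtered triples whose components $G$ are coherent $R_F\mathcal D_X$-modules with an action of $z^2\partial_z$, and whose analytifications carry a $\iota$-pairing. With the action (2.1), the modules $(\mathbb C[\tau^{\pm1}]\otimes G)^{\rm an}$ must satisfy three conditions.

- (i) With the rescaled pairing, they form the naive localization along $\tau=0$ of an object of $\iota\mathrm{MTM}^{\rm int}(X\times\mathbb C_\tau)$.
- (ii) They are regular: each $V_\alpha$ is coherent over $\mathcal O\langle\eth_{x_i}\rangle$.
- (iii) They are graded: the restriction of $V_\alpha$ to $\tau=z$ is an analytified Rees module inside $M[z^{\pm1}]^{\rm an}$. This defines the irregular Hodge filtration.

**Proposition 3.5.** *Analytification is an equivalence from this category to that of Definition 0.1, and the two irregular Hodge filtrations agree.*

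*Proof.* Let $\mathcal T$ be the analytification of such a triple. The components of $\mu^*\mathcal T$ are coherent over $\mathcal O\langle\eth_{x_i}\rangle$, so $\tau=1$ is strictly non-characteristic. By (i) and (C), $\mathcal T$ belongs to $\iota\mathrm{MTM}^{\rm int}(X)$ and has a prolongation.

The graded map $\mathbb C[\tau^{\pm1}]\otimes G\to L_0[\tau^{-1}]$ is bijective after analytification, hence bijective by $(**)$. Thus $G=\bigcup_\beta G_\beta$. By Corollary 2.6, analytic morphisms preserve this sheaf. This proves full faithfulness.

Conversely, let $\mathcal T$ satisfy Definition 0.1, and put $G=\bigcup_\beta G_\beta$ for each component. Proposition 3.2 shows that $G$ is coherent, that $(\mathbb C[\tau^{\pm1}]\otimes G)^{\rm an}=\mathcal N$, and that (ii) holds. Setting $\tau=1$ shows that $G$ is a model of $\mathcal M$. The sequence (3.3) gives (iii) and the agreement of the filtrations.

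For (i), we must extend the pairing of $\widetilde{\mathcal T}[*\tau]$ to all $z\neq0$. By the preceding description, $\mathcal N|_{z\ne0}$ is a $\mathcal D$-module pullback under $(x,\tau,z)\mapsto(x,\tau/z)$. By (B), so are the components of $\widetilde{\mathcal T}[*\tau]$. Pull back by this map the value of the pairing at $z=1$. The resulting $\iota$-pairing equals $\mu^*C$ on $\tau\ne0$. By the uniqueness in (B), it restricts to the given pairing on $|z|=1$. ∎

**Remark 3.6.** Two variants of the definition occur in the literature. In [Sab24, §3] the algebraic model is selected by the Malgrange extension. It is the model $G$ above by [Moc21, Th. 1.5], a fact which we do not use. In [Sab18] the twistor condition may be imposed only near $|\tau|\le1$. Our proofs of Theorems 0.2 and 0.3 are unchanged under that convention, since $\mathcal N$ is still defined on $X\times\mathbb C^2$ by gluing with $\mu^*\mathcal M$.

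## 4. Proof of Theorems 0.2 and 0.3

We now take $\mathcal M=\mathcal M''$ and write $L_\alpha(\mathcal T)$ for $L_\alpha$. Since components are strict, the functor $\mathcal T\mapsto M$ is exact, and $W_\bullet\mathcal M$ induces the filtration $W_\bullet M$. Proposition 3.4 provides the good filtration $F^{\rm irr}_\bullet M$.

### 4.a. Abelianity and strictness

Let $\lambda$ be a morphism in $\mathrm{IrrMHM}(X)$, and let $\widetilde\lambda$ be the extension of $\mu^*\lambda$ given by Corollary 2.6. Since $\mu^*$ is exact, the kernel, image and cokernel of $\widetilde\lambda$ are prolongations of those of $\lambda$. Finite direct sums clearly have prolongations. Hence $\mathrm{IrrMHM}(X)$ is abelian. It is closed under direct summands, since these are kernels of idempotents.

The same construction lifts each short exact sequence to a short exact sequence of prolongations. By (C), Proposition 3.2 and $(**)$, the functor $L_\alpha$ is exact. By (3.3) and the snake lemma, each functor $F^{\rm irr}_\beta$ is exact.

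The object $W_k\mathcal T$ has the prolongation $W_k\widetilde{\mathcal T}$, and it depends exactly on $\mathcal T$ by (A). Consequently
$$F^{\rm irr}_\beta M,\qquad W_kM,\qquad F^{\rm irr}_\beta M\cap W_kM=F^{\rm irr}_\beta(W_kM)$$
are exact functors of $\mathcal T$. This is the bi-strictness of Theorem 0.3(2).

### 4.b. Projective pushforward

Let $f$ be projective. By Lemma 2.1, $f^k_\dagger\mathcal T$ belongs to $\mathrm{IrrMHM}$, with rescaled module $f^k_\dagger\mathcal N$. Base change, Proposition 3.2 and (D) give
$$(f^k_\dagger L_\alpha)^{\rm an}=f^k_\dagger V_\alpha\mathcal N=V_\alpha f^k_\dagger\mathcal N.$$
On $f^k_\dagger L_\alpha$, the operator $\Theta$ acts as $z$ times the degree. We obtain a graded map $f^k_\dagger L_\alpha\to L_\alpha(f^k_\dagger\mathcal T)$, which is bijective by $(**)$.

In particular, $\tau-z$ is injective on every $f^k_\dagger L_\alpha$. The long exact sequence obtained by applying $f_\dagger$ to (3.3) therefore gives
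$$f^k_\dagger R_{F^{\rm irr}_{\alpha+\bullet}}M=L_\alpha(f^k_\dagger\mathcal T)\big/(\tau-z)L_\alpha(f^k_\dagger\mathcal T).$$
By Proposition 3.4, the right side is the Rees module of the irregular Hodge filtration of $f^k_\dagger\mathcal T$. It has no $z$-torsion, so the complex is strict, and its fibre at $z=1$ is $f^k_\dagger M$. This proves Theorem 0.3(4).

### 4.c. Smooth pullback

Let $g$ be smooth. By Lemma 2.1, $g^+\mathcal T$ belongs to $\mathrm{IrrMHM}$. By flatness, $g^*V_\bullet\mathcal N$ has the properties characterizing $V_\bullet g^+\mathcal N$. The graded map $g^*L_\alpha\to L_\alpha(g^+\mathcal T)$ is thus bijective by $(**)$. Reducing modulo $\tau-z$ gives Theorem 0.3(3).

### 4.d. Mixed Hodge modules

Let $\mathcal T$ come from a mixed Hodge module. In the analytification of $R_FM$, the kernel of $z^2\partial_z-pz$ is $z^pF_pM$, as Taylor expansion at $z=0$ shows. Integrable morphisms therefore come from unique filtered morphisms. Hence $\mathrm{MHM}(X)\to\iota\mathrm{MTM}^{\rm int}(X)$ is fully faithful.

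Let $\varpi:X\times\mathbb C_\tau\to X$ be the projection. On each component, the formula
$$1\otimes z^pm\longmapsto(z/\tau)^pm\qquad(m\in F_pM)$$
identifies $\mu^*\mathcal T$ with $\varpi^+\mathcal T|_{\tau\ne0}$. It respects $W$ and the pairings, since these come from data independent of $z$. So $\varpi^+\mathcal T$ is a prolongation. This completes the proof of Theorem 0.2(1).

For $\alpha\in[0,1)$, the characterization in (C) gives $V_\alpha\mathcal N=(R_FM[\tau])^{\rm an}$. By $(**)$ we get $L_\alpha=R_FM[\tau]$, and (3.3) gives $F^{\rm irr}_{\alpha+p}M=F_pM$. This proves Theorem 0.3(1).

### 4.e. Twisting by an exponential

Let $\mathcal T\in\mathrm{MHM}(X)$, with its prolongation $\widetilde{\mathcal T}=\varpi^+\mathcal T$. Let $\varphi$ be meromorphic with pole divisor $P$. By (E) we have objects
$$\mathcal T_\varphi=\mathcal T^{\varphi/z}\otimes\mathcal T\in\mathrm{MTM}^{\rm int}(X),\qquad\widetilde{\mathcal T}_\varphi=\mathcal T^{\tau\varphi/z}\otimes\widetilde{\mathcal T}\in\mathrm{MTM}^{\rm int}(X\times\mathbb C_\tau).$$
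We construct the $\iota$-pairing of the first, and show that the second is a prolongation of it.

*Components.* Since $\mu^*(\varphi/z)=\tau\varphi/z$, the naive localizations along $P$ correspond under $\mu^*$. After the graph embedding of a local equation $t$ of $P$, formula (2.1) gives
$$(t\eth_t+\beta z)(1\otimes m)=\tau\otimes(t\eth_t+\beta z)m.$$
The flat pullback $\mu^*$ therefore preserves strict specializability and the $V$-filtration along $t$. It changes $\mathrm{can}$, $\mathrm{var}$ and $\mathrm N$ only by powers of the unit $\tau$. By (B), the $W$-filtered components of $\widetilde{\mathcal T}_\varphi|_{\tau\ne0}$ are the pullbacks by $\mu$ of those of $\mathcal T_\varphi$.

*Pairing.* Evaluate the pairing of $\widetilde{\mathcal T}_\varphi|_{\tau\ne0}$ at $z=1$, and use $\zeta=1/\tau$ as a coordinate. This gives a $\mathcal D\otimes\iota^*\overline{\mathcal D}$-linear pairing $C_\varphi$ between the components of $\mathcal T_\varphi$. It is compatible with $W$ and takes values in distributions on $X\times\mathbb C^*_\zeta$. Outside $P$ it equals $\exp(\varphi/\zeta-\overline{\varphi/\zeta})\,C$.

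We check that $C_\varphi$ is $C^\infty$ in $\zeta$. Locally, its values on finitely many $\mathcal R$-generators have order at most some $n$. Every other value is a finite sum of their derivatives in $x,\bar x$, with smooth coefficients. This applies in particular to all derivatives in $\zeta,\bar\zeta$ of a given value. Integrating that value against a test form in $x$ thus gives a distribution in $\zeta$ all of whose derivatives have order at most $n$. By the Sobolev embedding theorem, it is a $C^\infty$ function, and it depends continuously on the test form.

So $C_\varphi$ is a $\iota$-pairing. By the uniqueness in (B), its restriction to $|\zeta|=1$ is the pairing of $\mathcal T_\varphi$. For the same reason, the restriction of $\mu^*C_\varphi$ to $|z|=1$ is the pairing of $\widetilde{\mathcal T}_\varphi|_{\tau\ne0}$. This last argument applies to any $\iota$-pairing with the same values outside $P$, so $C_\varphi$ is the only one.

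Thus $\mathcal T^{\varphi/z}\otimes\mathcal T$ is an object of $\iota\mathrm{MTM}^{\rm int}(X)$ with prolongation $\widetilde{\mathcal T}_\varphi$. This proves Theorem 0.2(2). ∎
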